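# Exact determination of the twelve DVCS Compton form factors with electron and positron beams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information that a positron beam provides on deeply virtual Compton scattering is characterized without twist expansion, parameterization or statistical prior. The charge-odd cross-section fixes exactly 20 of the 24 real components of the Compton form factors. The other four follow in closed form from the charge-even cross-section whenever one measurable determinant is nonzero. Polarized electrons and unpolarized positrons of a single energy, scattered off polarized protons, therefore determine all twelve complex form factors. Unpolarized data at one energy do not in general determine $\mathrm{Re}\,\mathcal H$, whatever their precision. Fully polarized electron data alone already have a unique solution for almost all amplitudes.

## 1 Introduction

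Generalized parton distributions encode the spatial structure and the mechanical properties of the proton. Their best studied probe is deeply virtual Compton scattering (DVCS), which is described by twelve complex Compton form factors (CFFs) [1,2]. Four of them conserve the photon helicity. Among these, the real part of $\mathcal H$ is of special interest because it enters the dispersive determination of pressure forces.

The extraction of CFFs rests on the interference of DVCS with the Bethe-Heitler (BH) process [1,3]. At leading power, the harmonics of the interference give the helicity-conserving and single-flip CFFs, but only half of the double-flip ones. Refs. [1,4] noted this and suggested that the squared DVCS amplitude could supply the rest. With exact kinematics [2,5], every harmonic mixes all CFFs, and the counting no longer settles the question. Later studies of uniqueness and stability, by harmonic analysis [6] or numerical Jacobians [7], keep four CFFs. The most recent global fit adds two helicity-flip CFFs [8].

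Dutrieux, Bertone, Moutarde and Sznajder [9] assessed a positron beam at Jefferson Lab (JLab) by reweighting a neural network fit of the helicity-conserving CFFs. They found that the beam charge asymmetry (BCA) reduces the uncertainty on $\mathrm{Re}\,\mathcal H$ by a factor of about 3 in some bins. Local fits also show a large gain [10]. These estimates depend on a prior or a model, and on the omission of eight CFFs.

We remove both restrictions and solve the inverse problem for all twelve CFFs. To our knowledge, the exact kernel of the interference, the inversion formulas and the uniqueness statements below are new. They concern what the data determine. We make no numerical projection for a given beam time.

Section 2 defines the CFFs, and Sect. 3 derives the exact content of the charge-odd cross-section. Section 4 builds the reconstruction at one beam energy. Section 5 gives the results.

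## 2 Description of the Compton form factors

We treat $l(k)\,p(p)\to l(k')\,p(p')\,\gamma(q')$ at lowest order in QED, with massless leptons and fixed $(x_B,Q^2,t)$. Let $q=k-k'$, $\Delta=p'-p$, $P=(p+p')/2$, and

$$
\tau=\rho^2=\frac{-t}{Q^2},\qquad \kappa=\frac{1+\tau}{2\rho},\qquad \bar M^2=M^2-\frac t4,\qquad \xi=\frac{x_B(1-\tau)}{2-x_B(1+\tau)} .
$$

We assume throughout that $0<\tau<1$, that the kinematics lie in the interior of the phase space, and that the Sachs form factors $G_E(t)$ and $G_M(t)$ are known and nonzero.

As in Ref. [5], we take the two photons collinear: $q=(0,0,0,Q)$ and $q'=\frac Q2(1-\tau)(1,0,0,1)$. The protons move in the $xz$ plane, with $P^1>0$. We write $v^\pm=v^0\pm v^3$ and $v_{R,L}=v^1\pm iv^2$, so that $\Delta^+=\tau Q$ and $\Delta^-=-Q$.

A boost along $z$ followed by a boost along $x$ leads to the proton Breit frame. The hyperbolic cosine and sine of the second boost are

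$$
c=\frac{\sqrt{-t}}{2\bar M\xi},\qquad s=\sqrt{c^2-1}>0 .
$$

Hadronic amplitudes are $2\times2$ matrices in the Breit frame spin basis. For such a matrix we define

$$
X^r=\sigma_yX\sigma_y,\qquad X^\ddagger=(X^r)^\dagger .
$$

The first operation is the reflection in the hadronic plane. The second reverses products.

The electromagnetic current in the Breit frame is $(2MG_E,\ iG_M\,\boldsymbol\sigma\times\boldsymbol\Delta)$. Set $g_E=2MG_E$ and $g_M=\sqrt{-t}\,G_M$. Boosting back gives

$$
\begin{aligned}
J_0&\equiv\rho J^-=J^+/\rho=g_Ec+g_Ms\,i\sigma_y,\\
J_{R,L}&=J_x\pm g_M\sigma_x,\qquad J_x=g_Es+g_Mc\,i\sigma_y .
\end{aligned}\tag{1}
$$

These matrices are real and invertible. They obey $J_0^r=J_0$, $J_R^r=J_L$ and

$$
J_R^\dagger J_L=D\,\mathbb 1,\qquad D=\det J_{R,L}=(g_E^2+g_M^2)s^2 .
$$

Let $V^\nu$ be the Compton tensor contracted with the final photon polarization $\varepsilon^*_\pm=(0,1,\mp i,0)/\sqrt2$. We collect its components in the polynomial $\sqrt2A_\pm(z)=V_R-2zV^0+z^2V_L$. Reflection symmetry gives

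$$
A_+(z)=a_0+a_1z+a_2z^2,\qquad A_-(z)=a_2^r+a_1^rz+a_0^rz^2 .\tag{2}
$$

The matrix $a_i$ changes the photon helicity by $i$ units. The usual vector and axial Dirac structures, projected on $q'/(2P\cdot q')$, define the CFFs:

$$
\begin{aligned}
a_i={}&\frac M{\bar M}\Big(\mathcal H_i+\frac{t}{4M^2}\mathcal E_i\Big)+\xi s\,(\mathcal H_i+\mathcal E_i)\,i\sigma_y\\
&+\frac sc\,\widetilde{\mathcal H}_i\,\sigma_x-\frac{M}{\bar Mc}\Big(\widetilde{\mathcal H}_i+\frac t{4M^2}\widetilde{\mathcal E}_i\Big)\sigma_z .
\end{aligned}\tag{3}
$$

The twelve CFFs are thus equivalent to three arbitrary complex matrices. Real parts of CFFs correspond to real parts of matrix entries. In particular,

$$
\mathcal H\equiv\mathcal H_0=\tfrac12\mathrm{tr}(h\,a_0),\qquad h=\frac M{\bar M}-\frac{\xi c^2}{s}\,i\sigma_y .\tag{4}
$$

Other conventions for the CFFs are related to this one by linear transformations [2,5].

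## 3 Beam charge dependent observables

### 3.1 Exact cross-section

The lepton momenta are described by one complex number $z$ with $|z|<1$:

$$
\frac{k+k'}{Q}=(n_0,n_1,n_2,0),\qquad n_0=\frac{1+|z|^2}{1-|z|^2},\qquad n_1+in_2=\frac{2z}{1-|z|^2}.
$$

We use standard two-component spinor methods, with

$$
\hat v=\begin{pmatrix}v^+&v_L\\ v_R&v^-\end{pmatrix},\qquad \check v=\begin{pmatrix}v^-&-v_L\\ -v_R&v^+\end{pmatrix}.
$$

Let $\omega=Q/(1-|z|^2)$. The right-handed spinors are $\psi=\sqrt\omega\,(1,z)^T$ and $\psi'=\sqrt\omega\,(\bar z,1)^T$, with $\hat k=\psi\psi^\dagger$ and $\hat k'=\psi'\psi'^\dagger$. For any vector $V$,

$$
\langle V\rangle\equiv\psi'^\dagger\check V\psi=-\omega\,(V_R-2zV^0+z^2V_L).
$$

The DVCS amplitude is therefore proportional to $\omega A_\pm(z)$. The BH lepton line is

$$
B_\pm=\psi'^\dagger\left[\frac{\check\varepsilon_\pm^*(\hat k'+\hat q')\check J}{2k'\cdot q'}-\frac{\check J(\hat k-\hat q')\check\varepsilon_\pm^*}{2k\cdot q'}\right]\psi ,
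$$

where $2k'\cdot q'=\omega Q(1-\tau)$ and $k\cdot q'=|z|^2\,k'\cdot q'$. The matrices built from $q'$ and $\varepsilon^*_\pm$ each have a single nonzero entry. Multiplying out gives

$$
\frac{B_+}{\sqrt2}=\frac{\langle J\rangle}{\omega(1-\tau)z}-J^-+zJ_L,\qquad
\frac{B_-}{\sqrt2}=\frac{\langle J\rangle}{\omega(1-\tau)\bar z}-\frac{zJ^--J_R}{\bar z}.
$$

Current conservation reads $J^+=\tau J^-$. It reduces these expressions to $B_\pm=-\sqrt2\,\beta_\pm/[(1-\tau)z_\pm]$, where $z_+=z$, $z_-=\bar z$ and

$$
\beta_+=J_R-2\rho zJ_0+\tau z^2J_L,\qquad \beta_-=\tau J_R-2\rho zJ_0+z^2J_L .\tag{5}
$$

Including the photon propagators, the amplitude for beam charge $e_l=\pm1$ is, up to a phase,

$$
\mathcal T_\pm=\frac{\sqrt2e^3}{Q}\left[\frac{A_\pm(z)}{1-|z|^2}+e_l\,b\,\frac{\beta_\pm(z)}{z_\pm}\right],\qquad b=\frac1{\tau(1-\tau)Q}.
$$

This fixes our sign convention for the Compton tensor.

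Summing over final spins leaves a Hermitian matrix acting on the target spin. Up to a known factor, it is

$$
\sigma(z)=\sigma_{\rm BH}+\frac{W}{(1-|z|^2)^2}+e_l\,b\,\frac{N}{|z|^2(1-|z|^2)},\tag{6}
$$

with

$$
W=A_+^\dagger A_++A_-^\dagger A_-,\qquad N=z\,(\beta_+^\dagger A_++A_-^\dagger\beta_-)+\text{h.c.}\tag{7}
$$

The cross-section is the trace of $\sigma$ with the target density matrix. Longitudinally and transversely polarized targets together measure the whole matrix, and this is what we mean by a polarized target. By parity, left-handed leptons give $\sigma(\bar z)^r$.

Equations (2) and (5) imply the inversion symmetry

$$
N(z)=|z|^6N(1/z)^r,\qquad W(z)=|z|^4W(1/z)^r .\tag{8}
$$

### 3.2 Kernel of the interference

The polynomial $N$ contains the monomials $z^i\bar z^j$ with $i,j\le3$, except $1$ and $z^3\bar z^3$. Hermiticity and Eq. (8) reduce its coefficients to five. We call $R_0,R_1,R_2$ those of $z,z^2,z^3$, and $S_0,S_1$ those of $z\bar z,z^2\bar z$. From Eq. (7),

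$$
R(z)\equiv R_0+R_1z+R_2z^2=J_R^\dagger A_+(z)+a_2^\ddagger\,\beta_-(z),\tag{9}
$$

$$
\begin{aligned}
S_0&=\big(-2\rho J_0^\dagger a_0+\tau a_1^\ddagger J_R\big)+\text{h.c.},\\
S_1&=-2\rho\,(J_0^\dagger a_1+a_1^\ddagger J_0)+\tau\,(J_L^\dagger a_0+a_0^\ddagger J_R)^\dagger .
\end{aligned}\tag{10}
$$

Since $R_2^\ddagger=R_2$, the polynomial $R$ has $8+8+4=20$ real components. As a check, Eqs. (1) and (3) give

$$
\tfrac12\mathrm{tr}(J_R^\dagger a_0)=2\bar Ms\Big[F_1\mathcal H+\xi(F_1+F_2)\widetilde{\mathcal H}_0-\frac t{4M^2}F_2\,\mathcal E_0\Big],
$$

which is the combination known to dominate the BCA [1].

We now show that **two sets of CFFs have the same interference, for all beam energies, angles, and beam and target polarizations, if and only if they differ by**

$$
\delta A_+=Z\beta_-,\qquad Z^\ddagger=-Z .\tag{11}
$$

Here $Z$ is a constant matrix, so that $\delta(a_0,a_1,a_2)=Z\,(\tau J_R,-2\rho J_0,J_L)$.

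By linearity it is enough to solve $N=0$. If $N=0$, then $R=0$, and Eq. (9) gives $A_+=Z\beta_-$ with $Z=-(J_R^\dagger)^{-1}a_2^\ddagger$. The coefficient of $z^2$ is $a_2=ZJ_L$. Hence $a_2^\ddagger=J_R^\dagger Z^\ddagger$, and $Z=-Z^\ddagger$.

Conversely, if $A_+=Z\beta_-$ with $Z^\ddagger=-Z$, then $A_-=-Z^\dagger\beta_+$. The bracket in Eq. (7) becomes $\beta_+^\dagger Z\beta_--\beta_+^\dagger Z\beta_-=0$.

Such a $Z$ is a real traceless matrix plus an imaginary multiple of the identity. Three real parts and one imaginary part are therefore invisible. The deficit counted at leading power in Ref. [4] is thus exact: no power correction and no energy scan removes it from the interference.

### 3.3 Inversion and sum rules

Substitution shows that Eq. (9) has the particular solution

$$
\begin{aligned}
\mathring a_2&=\tfrac12(J_R^\dagger)^{-1}R_2,\\
\mathring a_1&=(J_R^\dagger)^{-1}(R_1+2\rho\,\mathring a_2^\ddagger J_0),\\
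\mathring a_0&=(J_R^\dagger)^{-1}(R_0-\tau\,\mathring a_2^\ddagger J_R).
\end{aligned}\tag{12}
$$

The general solution is obtained by adding Eq. (11), which does not change $N$. We may therefore insert Eq. (12) in Eq. (10). With $K_1=J_0^\dagger J_L/D$ and $K_2=J_L^\dagger J_L/D$, this gives

$$
S_0=\big(-2\rho K_1R_0+\tau R_1^\ddagger K_2^\ddagger+2\rho\tau K_1R_2K_2^\ddagger\big)+\text{h.c.},\tag{13}
$$

$$
\begin{aligned}
S_1={}&-2\rho\,(K_1R_1+R_1^\ddagger K_1^\ddagger+2\rho K_1R_2K_1^\ddagger)\\
&+\tau\,(K_2R_0+R_0^\ddagger K_2^\ddagger-\tau K_2R_2K_2^\ddagger)^\dagger .
\end{aligned}\tag{14}
$$

These sum rules hold for any CFFs. The first is an exact counterpart of the approximate relations between constant terms and first harmonics in Refs. [1,4].

## 4 Reconstruction settings

### 4.1 Data at a fixed beam energy

Let $u=(u_0,u_1,0)$ be the first three components of $p$, and let $E$ be the beam energy. Then

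$$
u_0=\kappa\bar Mc+\tfrac14Q(1-\tau),\qquad u_1=\bar Ms,\qquad n\cdot u=\gamma\equiv\frac{2ME}{Q}-\frac{Q}{2x_B}.
$$

As the azimuthal angle $\phi$ varies, $z$ runs over the circle $n\cdot u=\gamma$. We set

$$
\nu=\gamma^2-u_0^2,\qquad \lambda=\nu+u_1^2 .
$$

Physical energies have $\gamma>0$ and $\lambda>0$. We exclude the single energy with $\nu=0$, where the circle meets the BH singularity $z=0$.

The functions $\mathcal N=N/(1-|z|^2)^3$ and $\mathcal W=W/(1-|z|^2)^2$ are polynomials in $n$, of degrees at most 3 and 2. In terms of them,

$$
\sigma-\sigma_{\rm BH}=\mathcal W+\frac{4e_lb\,\mathcal N}{n_0^2-1}.\tag{15}
$$

We label by $U$ the average over the beam helicity and by $L$ the half-difference. The map $z\to1/\bar z$ sends $n$ to $-n$. Equation (8) then shows that $\mathcal N_U$ and $\mathcal W_L$ are odd in $n$, while $\mathcal N_L$ and $\mathcal W_U$ are even.

We need one property of such polynomials. *A polynomial of definite parity on the hyperboloid $n\cdot n=1$ that vanishes on the circle is divisible by $(n\cdot u)^2-\gamma^2$.*

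To see this, go to the rest frame of $u$, where $n=(x,\sqrt{x^2-1}\cos\phi,\sqrt{x^2-1}\sin\phi)$. The $m$-th Fourier coefficient is $(x^2-1)^{|m|/2}$ times a polynomial in $x$ of definite parity. If that polynomial vanishes at $x_0>1$, it also vanishes at $-x_0$, which proves the property.

In the variable $z$, the divisor becomes

$$
\Pi=(1-|z|^2)^2\big[(n\cdot u)^2-\gamma^2\big]=|u_1-2u_0z+u_1z^2|^2-\lambda(1-|z|^2)^2 .\tag{16}
$$

### 4.2 Determination of the interference

Consider polarized electrons and unpolarized positrons of one energy on a polarized target. Let $\delta$ denote the difference between two sets of CFFs that give the same data.

The two charges separate $\mathcal N_U$ from $\mathcal W_U$ on the circle. Hence $\delta\mathcal N_U$ is $(n\cdot u)^2-\gamma^2$ times a linear form in $n$. This form has no $n_0$ term, because $N(0)=0$ and $\nu\neq0$.

The helicity-dependent electron data give $4b\,\delta\mathcal N_L=(n_0^2-1)\,\delta\mathcal W_L$ on the circle. The left side has no harmonic above the second, and $n_0^2-1$ has a nonzero second harmonic. So $\delta\mathcal W_L$ is constant on the circle. Divisibility and $N(0)=0$ then make $\delta\mathcal N_L$ a constant matrix times $n_0^2-1$ everywhere.

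Taking the reflection symmetry into account, we obtain

$$
\delta N=\Pi\,(zG+\bar zG^\dagger)+|z|^2(1-|z|^2)\,G',\qquad G^\ddagger=G,\quad G'^r=-G' .
$$

Its coefficients are

$$
\delta R=\big[(u_0-u_1z)^2-\gamma^2\big]G,\tag{17}
$$

$$
\delta S_0=-2u_0u_1(G+G^\dagger)+G',\qquad \delta S_1=(4u_0^2+2u_1^2+2\nu)G+u_1^2G^\dagger .
$$

They must obey the sum rules. Equation (14) becomes

$$
\begin{aligned}
(4u_0^2+2u_1^2+2\nu)G+u_1^2G^\dagger={}&4\rho u_0u_1(K_1G+GK_1^\ddagger)-4\tau u_1^2K_1GK_1^\ddagger\\
&-\tau\big[\nu(K_2G+GK_2^\ddagger)+\tau u_1^2K_2GK_2^\ddagger\big]^\dagger .
\end{aligned}\tag{18}
$$

Together with the $r$-even part of Eq. (13), this is a real linear system

$$
(L_0+\nu L_1)\,G=0\tag{19}
$$

in four unknowns, where $L_0$ and $L_1$ do not depend on the energy.

The map $L_1$ is injective. Indeed, $L_1G=0$ means that

$$
2G+\tau(K_2G+GK_2^\ddagger)^\dagger=0,
$$

and that the $r$-even part of $K_1G+\text{h.c.}$ vanishes. The matrix $K_2$ is real, positive and of determinant one. Write $K_2=\alpha+\alpha'\Sigma$, with $\alpha>0$, $\alpha^2-\alpha'^2=1$, $\Sigma^2=1$ and $\Sigma\propto J_x^\dagger\sigma_x$. Expand $G=g_0+ig_1\Sigma+(g_2+g_3\Sigma)\sigma_y$ with real $g_i$. The first condition reads

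$$
(1+\tau\alpha)g_0=0,\qquad(1-\tau\alpha)g_1=0,\qquad
\begin{pmatrix}1+\tau\alpha&\tau\alpha'\\-\tau\alpha'&1-\tau\alpha\end{pmatrix}\begin{pmatrix}g_2\\g_3\end{pmatrix}=0 .
$$

The last determinant is $1-\tau^2\neq0$, so $G=ig_1\Sigma$. The second condition then gives $g_1g_Eg_M^2=0$, and $G=0$.

Some $4\times4$ minor of $L_0+\nu L_1$ is therefore a polynomial of degree exactly four in $\nu$. Except at four energies at most, Eq. (19) forces $G=0$. Equation (13) then gives $G'=0$. The data thus determine $R$, and all of $N$, through linear equations.

### 4.3 Determination of the four remaining parameters

It remains to find $Z$ in $A_+=\mathring A_++Z\beta_-$. We introduce

$$
\Omega=\sum_ia_iv_i,\qquad (v_0,v_1,v_2)=(J_R^{-1},\ \kappa J_0^{-1},\ J_L^{-1}).\tag{20}
$$

Under Eq. (11), $\Omega$ changes by $Z(\tau-2\rho\kappa+1)=0$. It is therefore known from the interference, as $\Omega=\sum_i\mathring a_iv_i$.

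Write $W=\sum W_{ji}\bar z^jz^i$, with $W_{ji}=a_j^\dagger a_i+a_{2-j}^\ddagger a_{2-i}^r$. Since $v_i^r=v_{2-i}$,

$$
\sum_iW_{0i}v_i=a_0^\dagger\Omega+a_2^\ddagger\Omega^r,\tag{21}
$$

$$
\sum_{j,i}v_j^\dagger W_{ji}v_i=\Omega^\dagger\Omega+(\Omega^\dagger\Omega)^r .\tag{22}
$$

Once $\Omega$ is known, the right side of Eq. (21) is linear in the CFFs, and the right side of Eq. (22) is known.

Subtracting the interference from the electron data gives $W$ on the circle. By divisibility, this fixes $W$ up to $\Pi\,(w_0+w_2\sigma_y)$, with real $w_0$ and $w_2$. These are the two numbers that a longitudinal-transverse separation would normally provide. Here Eq. (22) provides them. By Eq. (16), they shift its left side by $w_0d_0+w_2d_2\sigma_y$, where

$$
\begin{aligned}
d_0&=\det Y+2\lambda\Big[\frac{\kappa^2}{\det J_0}-\frac{D+2g_M^2}{D^2}\Big],\\
d_2&=\det Y+2\lambda\Big[\frac{\kappa^2}{\det J_0}-\frac1D\Big],
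\end{aligned}\tag{23}
$$

and $Y=2u_1J_x^\dagger/D-2u_0\kappa J_0^\dagger/\det J_0$.

The matrix $Y$ is a real combination of $1$ and $i\sigma_y$. It is nonzero because $J_x$ and $J_0$ are linearly independent. Hence $\det Y>0$, and each of $d_0$ and $d_2$ vanishes at one energy at most. At all other energies, every $W_{ji}$ is determined.

We can then compute

$$
X=(J_R^\dagger)^{-1}\Big[\sum_iW_{0i}v_i-\mathring a_0^\dagger\Omega-\mathring a_2^\ddagger\Omega^r\Big].
$$

Equation (21) states that $X=\tau Z^\dagger\Omega+(Z^\dagger\Omega)^r$. Combining this relation with its reflection gives

$$
Z^\dagger\,\Omega=\frac{X^r-\tau X}{1-\tau^2}.\tag{24}
$$

### 4.4 Regular beam energies

We call an energy *regular* if $\nu\ne0$, if Eq. (19) has only the zero solution, and if $d_0d_2\neq0$. Regularity does not depend on the CFFs. At any $(x_B,Q^2,t)$, at most $1+4+2=7$ energies fail it.

In the domain

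$$
\tau\le\tfrac1{10},\qquad c\ge2,\tag{25}
$$

every energy with $\nu\neq0$ is regular. To prove this, set $\Lambda^2=g_E^2+g_M^2$. The singular values of $J_{R,L}$ are $\sqrt{D+g_M^2}\pm|g_M|$, so $\|J_{R,L}\|\le\Lambda(c+1)$. Also $\|J_0\|\le\Lambda c$. Therefore

$$
\|K_1\|\le\frac c{c-1}\le2,\qquad\|K_2\|\le\frac{c+1}{c-1}\le3 .
$$

A nonzero solution of Eq. (18) would require

$$
4u_0^2+2u_1^2+2\nu\le(1+16\tau+9\tau^2)u_1^2+16\rho u_0u_1+6\tau|\nu| .
$$

Using $\nu>-u_1^2$ and $u_1<u_0/\kappa$, we would get

$$
4u_0^2\le3.29\,u_1^2+16\rho u_0u_1\le\frac{483.6}{121}\,u_0^2<4u_0^2,
$$

which is impossible. Finally, $\kappa^2>3>c^2(s^2+2)/s^4$ in this domain, so both brackets in Eq. (23) are positive.

## 5 Results and discussion

### 5.1 A complete experiment at one beam energy

**Result 1.** *Suppose that the cross-sections of polarized electrons and unpolarized positrons on a polarized target are known as functions of $\phi$ at one regular energy. They determine $\Omega$. If $\det\Omega\neq0$, they determine all twelve complex CFFs uniquely:*

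$$
(a_0,a_1,a_2)=(\mathring a_0,\mathring a_1,\mathring a_2)+Z\,(\tau J_R,-2\rho J_0,J_L),\qquad
Z^\dagger=\frac{X^r-\tau X}{1-\tau^2}\,\Omega^{-1}.\tag{26}
$$

*If $\Omega$ has rank one, there are at most two solutions.*

The first part was proved in Sect. 4. For the second, Eq. (24) shows that the difference of two solutions obeys $\delta Z^\dagger\Omega=0$. The matrix $\delta Z\,\sigma_y$ is anti-Hermitian, and its range is orthogonal to that of $\Omega$. This leaves one real parameter. On the circle, $W$ is quadratic in that parameter with a nonzero leading coefficient, so at most two values fit the data.

Some condition on the amplitudes is unavoidable. The two sets $A_+=\pm Z\beta_-$ have $\Omega=0$, and they give identical cross-sections for both charges at all energies.

The condition $\det\Omega\ne0$ is mild and can be tested on the data. If the helicity-flip amplitudes vanish, it reduces to $\det a_0\neq0$. If only $\mathcal H$ is present, $\det a_0=(1-\xi^2)\mathcal H^2$.

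The reference bin of Ref. [9] has $x_B=0.18$, $Q^2=1.89\ \mathrm{GeV}^2$, $t=-0.14\ \mathrm{GeV}^2$ and $E=10.6$ GeV. There $\tau\simeq0.074$, $c\simeq2.12$, $\gamma\simeq10.6$ GeV and $u_0\simeq4.3$ GeV. This bin lies in the domain (25), and its energy is regular.

After multiplication by $n_0^2-1$, Eq. (15) has harmonics of order at most four. If the linear steps are solved by least squares, Eq. (26) is a rational function of finitely many Fourier coefficients, and it is regular at their true values. The statistical errors on all 24 components therefore decrease asymptotically as the inverse square root of the integrated luminosity. No replica ensemble enters, so the loss of effective replicas that limits Ref. [9] does not arise.

### 5.2 The real part of $\mathcal H$

We first note what polarized electrons alone imply. If two sets of CFFs give the same electron data on a polarized target, then

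$$
b(1-z\bar z)\,\delta N=z\bar z\,\delta W
$$

on the circle. This polynomial identity extends to the complexified circle, where $z$ and $\bar z$ are independent. Its point $\bar z=0$ gives $\delta R=0$ at $z=(u_0-\gamma)/u_1$. By Eq. (8), the same holds at $z=(u_0+\gamma)/u_1$. Hence Eq. (17), with some $G=G^\ddagger$, follows from electron data alone.

**Result 2.** *(a) For almost all CFFs, the unpolarized electron and positron cross-sections at one energy do not determine $\mathrm{Re}\,\mathcal H$, even locally.*

*(b) At a regular energy, the unpolarized BCA, together with polarized electron data on a polarized target, determines $\mathrm{Re}\,R$ through linear equations. Moreover,*

$$
\Big|\mathrm{Re}\,\mathcal H-\frac{\mathrm{tr}(h\,J_L\,\mathrm{Re}\,R_0)}{2D}\Big|\le\tau\,\|K_2\|\;|h|\;|\mathrm{Re}\,a_2|,\tag{27}
$$

*where $|X|^2=\frac12\mathrm{tr}X^\dagger X$.*

To prove (a), observe that $\mathrm{tr}\,\mathcal N_U$ depends only on the $\mathrm{Re}\,a_i$. Also, $\mathrm{tr}\,\mathcal W_U$ is the sum of one quadratic form evaluated on the real parts and on the imaginary parts. On the circle it has three cosine harmonics.

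These three harmonics have a Jacobian of rank three with respect to the imaginary parts, for almost all values of the latter. Since the minors are polynomials, one example suffices. Let $z_p$ be the real point of the disk where $n\propto u$. On the circle, $\zeta=(z-z_p)/(1-z_pz)$ has constant modulus and phase $\phi$. Take $A_+=i(1-z_pz)^2$ and vary it by $i(z-z_p)^j(1-z_pz)^{2-j}$, for $j=0,1,2$. The variation of $\mathrm{tr}\,\mathcal W_U$ is proportional to $(|\zeta|^j+|\zeta|^{4-j})\cos j\phi$, so the rank is three.

Now shift the real parts by Eq. (11), with a small real traceless $Z$. The interference does not change. By the implicit function theorem, a shift of the imaginary parts restores the three charge-even harmonics. Meanwhile $\mathrm{Re}\,\mathcal H$ changes by $\frac\tau2\mathrm{tr}(ZJ_Rh)$. This is nonzero for a suitable $Z$, because $J_Rh$ has the nonzero $r$-odd part $g_M\sigma_xh$.

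To prove (b), start from Eq. (17), in which $\mathrm{Re}\,G$ is a real multiple $g_0$ of the identity. The BCA adds the condition $\mathrm{tr}\,\delta N_U=0$ on the circle. Divisibility and the coefficient of $z^3$ then give $\frac12\mathrm{tr}\,\delta N_U=g_0\,\Pi\,(z+\bar z)$.

The real parts of $\delta S_1$ and of the $r$-even part of $\delta S_0$ are multiples of the identity, so this trace fixes them. The real parts of the sum rules are then Eq. (19) with $G=g_0$. Hence $g_0=0$ and $\mathrm{Re}\,\delta R=0$. Finally, Eq. (9) gives

$$
a_0=\frac{J_L}{D}\,(R_0-\tau a_2^\ddagger J_R).
$$

Equation (27) follows from Eq. (4), the Cauchy-Schwarz inequality and $\|J_L\|\,\|J_R\|/D=\|K_2\|$.

Part (a) shows that any determination of $\mathrm{Re}\,\mathcal H$ from the measurement studied in Ref. [9] relies on further data or assumptions. Part (b) shows what the same measurement achieves when polarized electron data are available. The single-flip amplitude $a_1$ drops out exactly, and the double-flip amplitude is suppressed by $-t/Q^2$. In the reference bin, with $G_M/G_E=2.79$, the right side of Eq. (27) is about $0.12\,|\mathrm{Re}\,a_2|$. Result 1 removes this last term.

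### 5.3 Comparison with electron beams alone

**Result 3.** *At any single energy with $\nu\neq0$, polarized electron cross-sections on a polarized target determine all twelve CFFs, outside a set of dimension at most 23 in their 24-dimensional space.*

The proof is a dimension count of the kind used in phase retrieval [11]. Let $m+w$ and $m-w$ be two sets of amplitudes with the same data, with $w\ne0$. By Eqs. (11) and (17), $w$ lies in a fixed real space $\mathcal V$ of dimension 8.

For given $w$, the equality of the data is an inhomogeneous linear system for $m$. Its linear part is the derivative of $W$ at $w$, restricted to the circle. We bound the rank of this map from below.

Regard $\mathbf a=(a_0,a_1,a_2)$ as a $2\times6$ matrix, and define the Hermitian involution $\Theta$ by $\mathbf a\Theta=(a_2\sigma_y,a_1\sigma_y,a_0\sigma_y)$. Both eigenspaces of $\Theta$ have dimension three. If $\mathbf a_\pm$ are the corresponding $2\times3$ blocks, then

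$$
(W_{ji})=\mathbf a^\dagger\mathbf a+\Theta\,\mathbf a^\dagger\mathbf a\,\Theta=2\,\mathbf a_+^\dagger\mathbf a_+\oplus2\,\mathbf a_-^\dagger\mathbf a_- .
$$

In each block, the image of the derivative at $w$ consists of the Hermitian forms that vanish on $\ker\mathbf w_\pm$. Its dimension is 0, 5 or 8 when $\mathbf w_\pm$ has rank 0, 1 or 2.

Restriction to the circle loses only the two directions $\Pi\otimes1$ and $\Pi\otimes\sigma_y$. By Eq. (16), the $3\times3$ coefficient matrix of $\Pi$ has determinant $2\lambda^2(\lambda+2u_0^2-2u_1^2)\neq0$. There are two cases.

*Both blocks of $w$ are nonzero.* If one has rank two, the rank on the circle is at least $13-2$. If both have rank one, $\Pi\otimes1$ is not in the image, because a nondegenerate form in three dimensions cannot vanish on a plane. The rank is then at least $10-1$. These pairs $(m,w)$ form a set of dimension at most $8+24-9=23$.

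*One block of $w$ vanishes.* No nonzero combination of the two lost directions vanishes on a whole block, since each block contains eigenvectors of $\sigma_y$ of both signs. The rank is therefore at least 5.

Such a $w$ obeys $\mathbf w\Theta=\pm\mathbf w$. If it also has the form (11), the middle component gives $Z\sigma_y=\pm Z$, and the first then gives $Z=\tau Z$, so $Z=0$. For each sign, these $w$ thus form a subspace of $\mathcal V$ that meets a four-dimensional subspace only at zero. Its dimension is at most 4, and the pairs $(m,w)$ form a set of dimension at most $4+24-5=23$.

All these sets are semialgebraic. The ambiguous amplitudes are their image under $(m,w)\mapsto m+w$, which cannot raise the dimension. This proves Result 3.

With two electron energies, both with $\nu\ne0$, the inversion is again explicit. Then $\delta R$ has four distinct zeros and vanishes. The two circles fix $W$, and Eq. (26) applies whenever $\det\Omega\neq0$.

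It has been argued that electrons alone cannot separate the interference from the squared DVCS amplitude without assumptions on higher twists [10,12]. With a polarized target, this is not an obstruction of principle. At one energy, however, Result 3 gives no formula and does not locate the ambiguous amplitudes. Positrons provide an inversion by linear algebra and a uniqueness test that can be applied to the data.

## 6 Conclusion

The charge-odd cross-section fixes 20 real combinations of the twelve complex CFFs and is exactly blind to the four directions of Eq. (11). The charge-even cross-section fixes those four through the linear relation (24). When $\det\Omega\ne0$, one regular beam energy therefore gives every CFF, including $\mathrm{Re}\,\mathcal H$, without a prior or a twist truncation. Neither positron polarization nor recoil polarimetry is needed.

The complete reconstruction requires absolute cross-sections on longitudinally and transversely polarized targets, which goes beyond the setup of Ref. [9]. It also assumes that radiative corrections have been applied. Some steps rely on small harmonics, and the precision they allow with a realistic acceptance and luminosity remains to be evaluated. Equation (26) reduces that evaluation to ordinary error propagation.
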